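\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\textbf{OV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newenvironment{reminder}[1]{\par\bigskip\noindent\textbf{Reminder of #1.}\ \itshape}{\par\smallskip}

\title{From Orthogonal Pairs to Furthest and Closest Pairs:\\
{\normalsize Hardness in Poly-Log-Log Dimensions by One Congruence and One Identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Williams proved that, under the Orthogonal Vectors Conjecture, $n^{2-o(1)}$ time is needed for Hopcroft's problem in $\omega(\log\log n)$ dimensions, and for Euclidean Furthest Pair and Bichromatic Closest Pair in $\omega((\log\log n)^2)$ dimensions, even when coordinates have $O(\log n)$ bits.

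We give a simpler proof with the same parameters. It has two steps. First, a Boolean vector is cut into pieces and replaced by a fixed weighted sum of them, which turns orthogonality into divisibility. This is a version of Chen's modular encoding in which no congruences have to be solved. Second, the resulting vectors are placed on two paraboloids facing each other, where a single identity converts inner products into distances. Each reduction is deterministic, outputs one instance, and is given by explicit formulas over the integers. There is no normalization, square root, or rounding.
\end{abstract}

\section{Introduction}

In any fixed dimension $D$, a closest pair among $n$ points of Euclidean space can be found in nearly linear time~\cite{BS76}. Three problems of similar appearance behave very differently. \emph{Furthest Pair} asks for two input points at maximum distance. \emph{Bichromatic Closest Pair} asks for a red point and a blue point at minimum distance. \emph{Hopcroft's problem} asks whether one of $n$ points lies on one of $n$ hyperplanes through the origin, each given by a normal vector. The classical algorithms for these three take $n^{2-\Theta(1/D)}$ time~\cite{AESW91,Mat93}.

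Williams~\cite{Wil18} accounted for the gap by encoding a hard Boolean problem into all three, using only $\mathrm{poly}(\log\log n)$ dimensions. Chen~\cite{Che20} lowered the dimension to $2^{O(\log^* n)}$ by applying the Chinese Remainder Theorem recursively. Saha, Xu, and Ye~\cite{SXY26} reached every efficiently constructible $\omega(1)$, using substantial algebraic number theory. These stronger theorems have longer proofs. For Williams's theorem itself, the simplest earlier proof we know is the non-recursive case of Chen's reduction~\cite[Section 1.2]{Che20}, followed by the geometric reductions of~\cite{Wil18,Che20}.

\textbf{How much of that argument is needed?} We show that one congruence and one polynomial identity suffice.

\subsection{Hardness of Three Euclidean Problems}

An instance of Orthogonal Vectors (\ov) is a list of $n$ vectors in $\{0,1\}^d$, and the task is to decide whether two of them have inner product zero. We assume that none is the zero vector, as the instance is trivial otherwise.

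\begin{conjecture}[Orthogonal Vectors Conjecture, OVC~\cite{Wil05,AVW14}]
There is no $\delta>0$ such that, for all constants $c\ge1$, \ov{} with $d=\lceil c\log n\rceil$ has an $O(n^{2-\delta})$-time algorithm.
\end{conjecture}

The Strong Exponential Time Hypothesis implies OVC~\cite{Wil05}, so the results below also hold under that hypothesis, as stated in~\cite{Wil18}.\footnote{Refutations of the Exponential Time Hypothesis have recently been announced; see the introduction of~\cite{Fis26}. We make no use of them. Our reductions are unconditional, and start from \ov.} The first step is Williams's dimensionality reduction, in a form that produces a single instance.

\begin{lemma}[Dimensionality Reduction]\label{dimred}
Let $d\ge2$ and $1\le\ell\le d$ be integers. From a list $S$ of $n$ nonzero vectors in $\{0,1\}^d$, one can compute deterministically in $n\cdot d^{O(d/\ell)}$ time a list $X$ of at least $n$ nonzero vectors in $\Z^{\ell+1}$, with entries of absolute value $d^{O(d/\ell)}$, such that $X$ has an orthogonal pair if and only if $S$ does.
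\end{lemma}

From it we derive the main results of~\cite{Wil18}. We write $N$ for the number of points in a geometric instance. ``In $D(N)$ dimensions'' means in at most that many; appending zero coordinates changes none of the problems.

\begin{theorem}[Hopcroft's Problem~\cite{Wil18}]\label{hopcroft}
Assume OVC, and let $\delta>0$ and $D(N)=\omega(\log\log N)$. No $O(N^{2-\delta})$-time algorithm solves Hopcroft's problem in $D(N)$ dimensions, even for integer entries in $[-N,N]$.
\end{theorem}

\begin{theorem}[Furthest Pair~\cite{Wil18}]\label{furthest}
Assume OVC, and let $\delta>0$ and $D(N)=\omega((\log\log N)^2)$. No $O(N^{2-\delta})$-time algorithm solves Euclidean Furthest Pair in $D(N)$ dimensions, even for integer entries in $[-N,N]$.
\end{theorem}

Changing one sign gives the same bound for Bichromatic Closest Pair (Corollary~\ref{closest}). The separate result of~\cite{Wil18} on All-Nearest Neighbors in $\omega(\log n)$ dimensions is not our subject.

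\paragraph{What is simpler.} All of the proofs in the table follow Williams's plan: pack many bits into each coordinate, list the inner products that signal orthogonality, square the inner product by tensoring, and remove the effect of the norms.

\begin{center}
\small
\begin{tabular}{l|l|l|l}
\textbf{Step} & \textbf{Williams} & \textbf{Chen (non-recursive)} & \textbf{Here}\\
\hline
Packing & two families of polynomials & solve systems of congruences & a weighted sum\\
Targets & values of enumerated polynomials & multiples of one integer & multiples of one integer\\
Instances & one per target & one per target & one\\
Norms & pad, then normalize & pad with square roots & one integer coordinate
\end{tabular}
\end{center}

In the packing step, the saving over Chen is small: we keep his idea and drop the Chinese Remainder Theorem. The larger saving is in the geometry. The earlier Furthest Pair reductions put the points on a sphere, which in general makes the coordinates irrational. Obtaining $O(\log n)$-bit entries then calls for rounding and an error analysis. Here one added coordinate cancels the norms and separates the two sides of the instance, and it is an integer, so that stage disappears.

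The only outside fact in our reductions is Chebyshev's estimate that the $k$th prime is $O(k\log k)$. Chen's argument also needs such a bound, while Williams's does not.

\section{A Linear Self-Reduction for Orthogonal Vectors}

We begin with the packing statement, from which Lemma~\ref{dimred} follows quickly.

\begin{theorem}\label{pack}
Let $d\ge2$ and $1\le\ell\le d$ be integers. There are a positive integer $M=d^{O(d/\ell)}$ and a map $\varphi:\{0,1\}^d\to\{0,1,\ldots,dM\}^{\ell}$, both computable in $\mathrm{poly}(d)$ time, such that for all $u,v\in\{0,1\}^d$,
\[
\ip uv=0\quad\Longleftrightarrow\quad M\text{ divides }\ip{\varphi(u)}{\varphi(v)}.
\]
\end{theorem}

The idea of testing each group of coordinates modulo its own prime is Chen's~\cite{Che20}. He solves for integers whose residues are exactly the input bits. But it is enough for the residues to be fixed nonzero multiples of those bits, and such integers can simply be written down.

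\begin{proof}
Let $m=\lceil d/\ell\rceil$, let $p_1,\ldots,p_m$ be the first $m$ primes greater than $\ell$, and let $M=p_1\cdots p_m$. These are among the first $2d$ primes, so $M=d^{O(d/\ell)}$. Cut $u$ into pieces $u_1,\ldots,u_m\in\{0,1\}^\ell$, filling the last with zeros, and define
\[
\varphi(u)=\sum_{j=1}^m\frac{M}{p_j}\,u_j .
\]
Modulo $p_j$, only the $j$th summand survives. Hence
\begin{equation}\label{congruence}
\ip{\varphi(u)}{\varphi(v)}\equiv (M/p_j)^2\,\ip{u_j}{v_j}\pmod{p_j}.
\end{equation}
Since $p_j\nmid M/p_j$ and $0\le\ip{u_j}{v_j}\le\ell<p_j$, the right side is divisible by $p_j$ exactly when $\ip{u_j}{v_j}=0$. This holds for every $j$ exactly when $\ip uv=0$.
\end{proof}

As in~\cite{Wil18}, an extra coordinate now subtracts the target value. All targets fit in the same instance.

\begin{reminder}{Lemma~\ref{dimred}}
A list $S$ of $n$ nonzero vectors in $\{0,1\}^d$ can be turned, in $n\cdot d^{O(d/\ell)}$ time, into a list $X$ of at least $n$ nonzero vectors in $\Z^{\ell+1}$, with entries of absolute value $d^{O(d/\ell)}$, that has an orthogonal pair if and only if $S$ does.
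\end{reminder}

\begin{proof}
Put $t=d^3M$, so that $0\le\ip{\varphi(u)}{\varphi(v)}\le tM$ for all $u,v$, and output
\[
X=\varphi(S)\times\{M,\,0,-1,\ldots,-t\}.
\]
The bounds on time and entries are immediate, and $\varphi(u)\ne0$ whenever $u\ne0$.

If $u,v\in S$ are orthogonal, then $\ip{\varphi(u)}{\varphi(v)}=kM$ for some $0\le k\le t$, so $(\varphi(u),M)$ is orthogonal to $(\varphi(v),-k)$. Conversely, suppose $(\varphi(u),a)$ and $(\varphi(v),b)$ in $X$ are orthogonal. Then $-ab=\ip{\varphi(u)}{\varphi(v)}\ge0$, so $a$ and $b$ are not both negative. One of them is therefore $0$ or $M$. Thus $M$ divides $\ip{\varphi(u)}{\varphi(v)}$, and $\ip uv=0$.
\end{proof}

The form with $d^{O(d/\ell)}$ small instances, stated in~\cite{Wil18}, is obtained by taking the sublists $\varphi(S)\times\{M,-k\}$ for $k=0,\ldots,t$.

\subsection{Consequences}

For Hopcroft's problem, it remains only to choose $\ell$.

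\begin{reminder}{Theorem~\ref{hopcroft}}
Under OVC, no $O(N^{2-\delta})$-time algorithm solves Hopcroft's problem in $\omega(\log\log N)$ dimensions, even for integer entries in $[-N,N]$.
\end{reminder}

\begin{proof}
Suppose there is such an algorithm, where without loss of generality $\delta\le1$. Fix $c\ge1$, and let $S$ be an \ov{} instance with $d=\lceil c\log n\rceil$. Apply Lemma~\ref{dimred} with $\ell=\lceil K\log\log n\rceil$. If the constant $K=K(c,\delta)$ is large enough, then for all large $n$ we have $\ell\le d$ and
\begin{equation}\label{params}
d^{O(d/\ell)}=n^{O(c/K)}\le n^{\delta/4}.
\end{equation}
Use $X$ both as the list of points and as the list of normals. There is an incidence exactly when $S$ has an orthogonal pair. The instance has $n\le N\le n^{1+\delta/4}$ points, its entries lie in $[-N,N]$, and its dimension is $O(\log\log N)$, which is at most $D(N)$ for large $n$. So \ov{} is solved in time
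\[
O\bigl(n^{1+\delta/4}+n^{(1+\delta/4)(2-\delta)}\bigr)=O(n^{2-\delta/2}).
\]
The exponent does not depend on $c$, contradicting OVC.
\end{proof}

For the distance problems we use, as Williams does, the tensor square $x\otimes x=(x_ix_j)_{i,j}$. It satisfies
\[
\ip{x\otimes x}{y\otimes y}=\ip xy^2,\qquad\text{and in particular}\qquad\|x\otimes x\|^2=\|x\|^4.
\]
We then append the squared norm as a new coordinate, which is the classical lifting to a paraboloid~\cite{ES86}. Shrivastava and Li~\cite{SL14} append powers of the norm to cancel it approximately, for the data points in an inner product search. The identity below is a two-sided integer version of their trick.

\begin{reminder}{Theorem~\ref{furthest}}
Under OVC, no $O(N^{2-\delta})$-time algorithm solves Euclidean Furthest Pair in $\omega((\log\log N)^2)$ dimensions, even for integer entries in $[-N,N]$.
\end{reminder}

\begin{proof}
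Take $X$ from Lemma~\ref{dimred}, and let $H=2\max_{x\in X}\|x\|^4$, an integer that is at least $2$. For $x\in X$ define the integer points
\[
P(x)=\bigl(2H\,x\otimes x,\ \|x\|^4\bigr),\qquad
Q_\pm(x)=\bigl(\pm2H\,x\otimes x,\ 2H^2-\|x\|^4\bigr).
\]
For $x,y\in X$ write $s=\|x\|^4+\|y\|^4$, so that $0\le s\le H$. Then
\begin{equation}\label{identity}
\|P(x)-Q_\pm(y)\|^2=4H^2\bigl(s\mp2\ip xy^2\bigr)+(2H^2-s)^2
=4H^4\mp8H^2\ip xy^2+s^2 .
\end{equation}
The instance consists of $P(x)$ and $Q_+(x)$ for all $x\in X$. By~\eqref{identity}, the squared distance from $P(x)$ to $Q_+(y)$ is at least $4H^4$ if $\ip xy=0$, and at most $4H^4-7H^2$ otherwise. Two $P$-points, or two $Q_+$-points, have squared distance at most $4H^2s+s^2\le4H^3+H^2<4H^4$. So the diameter is at least $2H^2$ exactly when $X$ has an orthogonal pair.

There are $2|X|$ points in $(\ell+1)^2+1$ dimensions. Each is computed in $\mathrm{poly}(d)$ time and has entries of absolute value at most $2H^2=d^{O(d/\ell)}$. Choosing $\ell$ as in~\eqref{params} makes the dimension $O((\log\log N)^2)$, and the calculation in the proof of Theorem~\ref{hopcroft} applies unchanged.
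\end{proof}

\begin{corollary}[Bichromatic Closest Pair~\cite{Wil18}]\label{closest}
Theorem~\ref{furthest} also holds for Euclidean Bichromatic Closest Pair.
\end{corollary}

\begin{proof}
Take the points $P(x)$ as red and the points $Q_-(x)$ as blue. By~\eqref{identity}, the squared distance from $P(x)$ to $Q_-(y)$ is at most $4H^4+H^2$ if $\ip xy=0$, and at least $4H^4+8H^2$ otherwise. So a closest red-blue pair reveals whether $X$ has an orthogonal pair. The parameters are the same as before.
\end{proof}

\section{Conclusion}

Hardness in poly-log-log dimensions comes down to the congruence~\eqref{congruence} and the identity~\eqref{identity}. The identity holds for any list of nonzero integer vectors, so it can also be used to pass from the lower-dimensional Hopcroft instances of~\cite{Che20,SXY26} to distance problems with integer coordinates.

The congruence shows where the $\log\log n$ comes from. A product of $m$ distinct primes has $\Omega(m\log m)$ bits, and $M$ must remain a small power of $n$. We close with two questions.
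\begin{enumerate}
\item Saha, Xu, and Ye overcome the shortage of small primes by moving to number fields. Is there an elementary proof of hardness in $\omega(1)$ dimensions?
\item Tensoring squares the dimension. Is there an equally efficient reduction from Hopcroft's problem in $D$ dimensions to Furthest Pair in $O(D)$ dimensions?
\end{enumerate}

\end{document}
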